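\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\lin}{\multimap}
\newcommand{\lam}{\lambda}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cod}{\operatorname{cod}}
\newcommand{\src}{\operatorname{src}}
\newcommand{\flow}{\rightsquigarrow}
\newcommand{\push}{{\downarrow}}
\newcommand{\pop}{{\uparrow}}
\newcommand{\vdashEAL}{\vdash_{\mathsf{EAL}}}
\newcommand{\Nat}{\mathsf{Nat}}
\newcommand{\Env}{\mathsf{Env}}
\newcommand{\Ins}{\mathsf{Ins}}
\newcommand{\St}{\mathsf{St}}
\newcommand{\call}{\mathsf{call}}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Optimal Reduction without Oracle and without Levels:\\
Type Inference beyond Elementary Affine Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
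\maketitle

\section*{Introduction}

Lamping's algorithm~\cite{Lam90,AG98} implements L\'evy's optimal
reduction~\cite{Lev80} on graphs in which sharing is expressed by
\emph{fans}. When two fans meet, a layer of bookkeeping, the
\emph{oracle}, tells whether they cancel or duplicate each other. The
\emph{abstract algorithm} drops this layer: fans carry fixed labels, and
two fans cancel exactly when their labels agree. On some terms, even
simply typed ones, this is incorrect.

Coppola and Martini~\cite{CM} set out to recognize mechanically terms on
which it is correct. They use Elementary Affine Logic (EAL), whose terms
need no oracle~\cite{Asp98}. Their main theorem says that, for a simply
typeable $M$, the judgement $\Gamma\vdashEAL M:C$ holds if and only if a
set of constraints, computed in exponential time, has a suitable solution.

We prove a theorem of the same form for a strictly larger type system,
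and we show that its terms still need no oracle
(Theorem~\ref{th:main}). The hypothesis of simple typeability disappears,
and inference takes time cubic in the size of the type-free term. The
system gives up the stratification of EAL. It asks only that no fan be
made to copy a box containing its own label. In particular, two fans may
copy each other.

Ideally one would accept exactly the terms that need no oracle. We show
that no algorithm can do so (Theorem~\ref{th:undec}). Up to B\"ohm trees,
however, ours loses nothing: \emph{every} closed $\lam$-term can be
effectively translated into an accepted term with the same B\"ohm tree,
using three labels (Theorem~\ref{th:univ}).

Work on EAL inference after~\cite{CM} has established principal
typings~\cite{CR05} and an algorithm polynomial in the size of a simple
type derivation~\cite{BT05}. A similar method decorates System~F
terms with light types~\cite{ABT07}. Baillot, Coppola and
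Dal~Lago~\cite{BCD11} prove the abstract algorithm sound and complete for
EAL with quantifiers and recursive types. All these systems are
stratified, and their terms normalize in elementary time at each fixed
depth. To our knowledge, the system below is the first decidable typing
of pure terms that is proved to dispense with the oracle and is Turing
complete.

Several ingredients are borrowed. That a duplicator should not duplicate
itself is a rule of thumb among implementors~\cite{HVM}, who obtain
recursion from an additional primitive. Our boxes are those of
Wadsworth's fully lazy copying~\cite{Wad71}. Subtyping is solved by flow
analysis, as in~\cite{PO95}. The correctness proof uses context
semantics~\cite{GAL92}, Guerrini's unshared graphs~\cite{Gue99}, and the
paths of Asperti and Laneve~\cite{AL95}. The pattern $\lam xy.xyx$ behind
our recursion operator occurs in Tromp's fixed point
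combinator~\cite{Tro07}.

\section{Labelled terms and their types}\label{sec:types}

Bound variables are assumed distinct from each other and from the free
ones, and $M\{N/x\}$ denotes capture-avoiding substitution. A
\emph{labelled term} is a $\lam$-term together with, for each variable $x$
that occurs more than once, a binary tree of fans whose leaves are the
occurrences of $x$. Each fan has a label in $\mathbb N$. We write $L(x)$
for the set of labels in the tree of $x$, which is empty if there is no
tree. A labelling is \emph{canonical} if all fans have different labels.

The graph $G(M)$ is the syntax tree of $M$, with the occurrences of each
variable joined through its fans to the variable port of the binder, or
to a free port. An unused variable port receives an inert plug. The
principal port of a $\lam$ is its upper port, and that of an application
is its function port. Wires are directed from a node to its subterms and
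from occurrences to binders. A fan is a \emph{fan-in} if its principal
wire is outgoing, and a \emph{fan-out} otherwise.

Two nodes joined by their principal ports interact as usual~\cite{AG98}:
\begin{itemize}
\item an application and a $\lam$ vanish, joining result to body and
variable to argument (a \emph{$\beta$-interaction});
\item two fans with the same label vanish, joining their auxiliary ports
$0$ to $0$ and $1$ to $1$;
\item in the other cases one node is a fan, and the two nodes duplicate
each other.
\end{itemize}
These rules respect directions. Garbage is not collected.

Graphs are read back using labels only. A \emph{context} assigns a stack
of bits to each label. The \emph{unfolding} of a wire in a context is the
tree obtained by following the wires. It branches at applications, goes
from a $\lam$ to its body, and stops at variable ports and free ports. A
fan-in labelled $a$ and entered at port $i$ pushes $i$ on stack $a$. A
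fan-out labelled $a$ pops a bit from that stack and is left through the
corresponding port. The unfolding is undefined if it is infinite or pops
an empty stack.

The \emph{read-back} is the unfolding of the root in the empty context,
with the fans deleted. A node $\ell$ of kind $\lam$ may appear several
times on a branch. A leaf that reaches its variable port in context
$\kappa$ is bound by the ancestor whose subtree is the unfolding of $\ell$
in $\kappa$. Nested finite trees differ, so there is at most one such
ancestor. If there is none, the read-back is undefined.

\begin{definition}
A labelled term $M$ is \emph{oracle-free} if every reduct of $G(M)$ has a
read-back, interactions involving a fan leave the read-back unchanged,
and each $\beta$-interaction changes it by the complete development of the
redexes lying over the interacting pair.
\end{definition}

A \emph{type} is a map $A$ from $\{0,1\}^*$ to sets of labels, that is, an
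annotated infinite binary tree. We write $A={!_S}(A_0\lin A_1)$, where
$S=\tp A$ is the set at the root, and we omit $!_\emptyset$. Intuitively,
$S$ lists the fans that may copy a value of type $A$.

Put $A\le B$ if $A(w)\supseteq B(w)$ when $w$ has an even number of $0$'s
and $A(w)\subseteq B(w)$ otherwise. Types form a complete lattice, with
pointwise operations and extremes $\bot$ and $\top$, and
\[
{!_S}(A\lin B)\le{!_{S'}}(A'\lin B')
\iff S\supseteq S',\quad A'\le A,\quad B\le B'.
\]
A type is \emph{regular} if it is the unfolding of a finite graph
annotated with finite sets.

The \emph{box} of an abstraction $\ell$ is the least set of nodes of the
syntax tree that contains $\ell$ and, with each binder $\lam y$, the whole
paths from $\lam y$ to the occurrences of $y$. Its \emph{doors} are the
subterms whose root is outside the box and whose parent is inside. No
variable bound in the box occurs in a door.

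\begin{definition}\label{def:dec}
A \emph{decoration} of $M$ assigns a type $T(\cdot)$ to every variable and
every subterm occurrence, so that:
\begin{itemize}
\item[\rm(D1)] the occurrences of $x$ have type $T(x)$, and
$L(x)\subseteq\tp T(x)$;
\item[\rm(D2)] $T(\lam x.P)={!_S}(T(x)\lin T(P))$ for some $S$;
\item[\rm(D3)] $T(P)\le T(Q)\lin T(PQ)$;
\item[\rm(D4)] for each abstraction $\ell$, the set $\tp T(\ell)$ is
included in $\tp T(N)$ for every door $N$ of its box, and is disjoint from
$L(y)$ for every $y$ bound in its box.
\end{itemize}
We write $\Gamma\vdash M:C$ if some decoration has $T(M)\le C$ and
$\Gamma(x)\le T(x)$ for all free $x$. The term is \emph{typeable} if it
has a decoration.
\end{definition}

\begin{remark}\label{rem:canon}
A term typeable with some labelling is typeable with a canonical one.
Replace each set $S$ by the set of new labels of the fans whose old label
is in $S$.
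\end{remark}

For $\vdashEAL$ we use propositional natural deduction with the promotion
rule
\[
\frac{\Delta_i\vdash N_i:{!A_i}\ \ (1\le i\le k)\qquad
z_1:A_1,\dots,z_k:A_k\vdash P:B}
{\Delta_1,\dots,\Delta_k\vdash P\{\vec N/\vec z\}:{!B}}.
\]
Only variables are contracted. They must have a type $!A$, and the
contraction comes just before their abstraction or at the end. This is
the system $\mathrm{EAL}^\star$, which derives all the judgements
considered by Coppola and Martini~\cite[Section~2]{BT05}.

Let $[n]=\{0,\dots,n-1\}$. Translate formulas into types by
\[
(!A)^n=A^{n+1},\qquad (A\lin B)^n={!_{[n]}}(A^n\lin B^n),
\]
where for an atom $\alpha$ the type $\alpha^n$ carries $[n]$ everywhere.
Note that $[n]\subseteq\tp A^n$.

\begin{proposition}\label{prop:eal}
If $\Gamma\vdashEAL M:C$, then any fan trees for $M$ can be labelled so
that $\Gamma^0\vdash M:C^0$.
\end{proposition}
\begin{proof}
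The depth of a sequent is the number of promotions above whose last
premise it lies, that premise included. Translate the sequents of depth
$n$ by $(\cdot)^n$. Promotion becomes a substitution of terms for
variables of the same type. Hence all variables and subterms receive
types, and (D2) and (D3) hold.

For an abstraction or application $v$, let $d(v)$ be the depth of the rule
that creates it. The types of its immediate subterms have tops containing
$[d(v)]$. If $v$ is an abstraction, then $\tp T(v)=[d(v)]$. Label the fans
of $x$ with the depth $n$ of its binder, or with $n=0$ if $x$ is free. A
contracted $x$ has a type $(!A)^n$, which gives (D1).

Substitution does not capture variables. So every node between $\lam y$
and an occurrence of $y$ is created above the rule for $\lam y$, at depth
at least $d(\lam y)$. Therefore all abstractions and applications in the
box of $\ell$ have depth at least $d(\ell)$. The tops of the doors then
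contain $[d(\ell)]$, and the labels of the variables bound in the box are
at least $d(\ell)$. This is (D4).
\end{proof}

\begin{remark}\label{rem:strict}
The simply typeable term
\[
M_0=\lam f.\,f\,\bigl(\lam y.\,(\lam x.\,x\,(f\,x))\,(\lam z.y)\bigr)
\]
has no EAL type. In a translated EAL derivation, the function of an
application $v$ has top exactly $[d(v)]$, and its domain is exactly the
type of the argument. Since $x$ and $\lam y$ are both arguments of $f$, we
would get $\tp T(x)=[d(\lam y)]$. The redex contains $y$, so
$d(\lam x)\ge d(\lam y)$. But contraction requires
$d(\lam x)\in\tp T(x)$. We shall see that $M_0$ is typeable.
\end{remark}

\section{Type inference}

\subsection{Examples}\label{sec:ex}

The algorithm first finds which subterms may flow to which positions. It
then sends each label backwards along these flows, starting from the
variables that carry it, and from an abstraction to its doors. It fails
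if the label reaches an abstraction whose box binds a variable with that
label.

In $M_0$, let $x$ have label $a$ and $f$ label $b$. Nothing flows to $f$,
so $b$ stays there. Only $\lam z.y$ flows to $x$. Thus $a$ passes to
$\lam z.y$ and then to its door $y$, to which nothing flows. The box of
$\lam z.y$ binds only $z$, and $L(z)=\emptyset$. The term is accepted.

Now take $P_1P_2P_3$, where $P_i=\lam x_iy_i.\,x_iy_ix_i$ and $x_i$ has
label $a_i$. It reduces to $P_2P_3P_2$, then to $P_3P_2P_3$, and so on
forever. The only abstraction flowing to $x_1,y_2,x_3$ is $P_2$, and the
only one flowing to $y_1,x_2,y_3$ is $P_3$. So $P_2$ receives
$\{a_1,a_3\}$ and $P_3$ receives $\{a_2\}$. There are no doors, and this
term is accepted too. Two rejected terms appear in the Appendix.

\subsection{The full algorithm}

The input is a labelled term $M$, a basis $\Gamma$ of regular types for
its free variables, and a regular type $C$. The types are given as finite
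graphs, and $n$ is the total size of the input.

The \emph{vertices} are the variables, abstractions and applications of
$M$, the nodes of the given type graphs, and one extra vertex $\hat v$ for
each application $v$. An occurrence of a variable is identified with the
variable. The following vertices are called \emph{arrows}:
\begin{itemize}
\item an abstraction $\lam x.P$, with $\dom=x$ and $\cod=P$;
\item the vertex $\hat v$ for $v=PQ$, with $\dom=Q$ and $\cod=v$;
\item a node of a given type, with its two children as $\dom$ and $\cod$.
\end{itemize}

\paragraph{Flows.} Let $\flow$ be the least preorder such that
$P\flow\hat v$ for $v=PQ$, $\Gamma(x)\flow x$ for free $x$, $M\flow C$,
and
\[
\frac{u\flow w\qquad u,w\text{ arrows}}
{\dom w\flow\dom u\qquad\cod u\flow\cod w}.
\]

\paragraph{Constraints.} The system $\mathcal S(\Gamma,M,C)$ has an unknown
set of labels $X_v$ for each vertex $v$, subject to:
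\begin{itemize}
\item[(C1)] $X_w\subseteq X_u$ if $u\flow w$;
\item[(C2)] $L(x)\subseteq X_x$;
\item[(C3)] $X_\ell\subseteq X_N$ if $N$ is a door of the box of $\ell$;
\item[(C4)] $X_\ell\cap L(y)=\emptyset$ if $y$ is bound in the box of $\ell$;
\item[(C5)] $X_{\hat v}=\emptyset$, and at a node of a given type $X$ is
the given set.
\end{itemize}
The system $\mathcal S(M)$ is defined in the same way, omitting $\Gamma$
and $C$.

\paragraph{Solution.} Start from the lower bounds in (C2) and (C5), and
propagate along (C1) and (C3). Accept if the result satisfies (C4) and the
upper bounds in (C5).

\section{Properties of the type inference algorithm}

\begin{proposition}\label{prop:time}
The algorithm runs in time $O(n^3)$. It accepts if and only if the
constraints are solvable, and it then returns their least solution.
\end{proposition}
\begin{proof}
Propagation computes the least assignment satisfying the lower bounds and
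the inclusions. The other constraints are upper bounds, so they hold in
this assignment if they hold in any solution.

There are $O(n)$ vertices. Each of the $O(n^2)$ pairs enters $\flow$ at
most once, and its immediate consequences are found in time $O(n)$. Each
box is computed in time $O(n^2)$. Each of the at most $n$ labels is
propagated by one search in a graph with $O(n^2)$ edges.
\end{proof}

\subsection{Constraints and decorations}

The next two theorems also hold, with the same proofs, when $\Gamma$ and
$C$ are omitted.

\begin{theorem}[Completeness]\label{th:compl}
If $T$ is a decoration witnessing $\Gamma\vdash M:C$, then
$X_v=\tp T(v)$ extends to a solution of $\mathcal S(\Gamma,M,C)$.
\end{theorem}
\begin{proof}
Put $T(\hat v)=T(Q)\lin T(v)$ for $v=PQ$, and give each type node the type
it denotes. The preorder $T(u)\le T(w)$ satisfies the rules defining
$\flow$, which gives (C1). The other constraints follow from (D1), (D4)
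and the definition of the extension.
\end{proof}

\begin{theorem}[Soundness]\label{th:sound}
Every solution $X$ of $\mathcal S(\Gamma,M,C)$ comes in this way from a
decoration witnessing $\Gamma\vdash M:C$.
\end{theorem}
\begin{proof}
Let $\src v=\{v\}$ if $v$ is an arrow. Otherwise let $\src v$ be the set
of arrows $p\flow v$. The equations
\[
T(v)={!_{X_v}}\Bigl(\bigwedge_{p\in\src v}T(\dom p)\ \lin
\bigvee_{p\in\src v}T(\cod p)\Bigr)
\]
define types by recursion on the length of words. By (C5), type nodes
receive their given types.

We claim that $u\flow w$ implies $T(u)\le T(w)$, and we check the required
inclusions by induction on the length of words. At the root we use (C1).
For each $p\in\src u$ there is $q\in\src w$ with $p\flow q$: take $q=w$ if
$w$ is an arrow, and $q=p$ otherwise. Then $\dom q\flow\dom p$ and
$\cod p\flow\cod q$. By induction, on shorter words the meet for $w$ is
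below the meet for $u$, and the join for $u$ is below the join for $w$.
This proves the claim.

The claim gives (D3), $\Gamma(x)\le T(x)$ and $T(M)\le C$. Condition (D2)
holds by construction, and (D1) and (D4) are (C2)--(C4).
\end{proof}

\subsection{Marked terms}

We turn to the proof that typeable terms are oracle-free. We first treat
one label at a time, in a calculus where a fan copies a whole box in one
step. \emph{Marked terms} are generated by
\[
P::=x\mid\lam x.P\mid PP\mid\delta P.
\]
In the notation $Z\{\vec N/\vec z\}$ it is understood that $Z$ contains no
mark $\delta$, and that its free variables are exactly $\vec z$, each
occurring once. Besides $\beta$-steps we have \emph{copy steps}
\[
\delta\bigl(Z\{\vec N/\vec z\}\bigr)\ \to\
Z\{\delta N_1/z_1,\dots,\delta N_k/z_k\}\qquad(Z\text{ an abstraction}).
\]
For a label $a$, the marked term $M^a$ is obtained from $M$ by putting on
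each variable occurrence one mark for each fan labelled $a$ on its way to
the binder or free port.

\begin{definition}
A set $\mathcal M$ of marked terms is \emph{safe} if it is closed under
$\beta$ and, whenever a member has a subterm $\delta(\lam x.P)$, some copy
step at that subterm leads to a member. A labelled term $M$ is
\emph{safe} if each $M^a$ belongs to a safe set $\mathcal M_a$.
\end{definition}

\begin{lemma}[Subject reduction]\label{lem:sr}
Typeable terms are safe.
\end{lemma}
\begin{proof}
Fix $a$. We consider marked terms whose variables, abstractions and
applications carry types, and we put $T(\delta P)=T(P)$. Such a term is
\emph{well typed} if it satisfies (D3) and each $\lam x.P$ has a type
${!_S}(T(x)\lin B)$ with $T(P)\le B$. Nodes keep their types under
reduction.

Replacing a subterm by one of smaller type preserves well-typedness. In a
redex $R=(\lam x.P)Q$ we have $T(Q)\le T(x)$ and $T(P)\le T(R)$. So
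$\beta$-steps preserve well-typedness, and so do copy steps.

Call a term \emph{banged} if $a$ is in the top of its type. This property
passes to smaller types. A \emph{stop} is a term $\delta P$, a banged
variable, or a banged application. A term is \emph{copyable} if it is
$Z\{\vec N/\vec z\}$ with all $N_i$ stops, where $Z$ may be a variable.
Clearly $Z\{\vec N/\vec z\}$ is also copyable when all $N_i$ are.

Let $\mathcal M_a$ consist of the well-typed terms in which every banged
abstraction, and every term directly under a mark, is copyable. In such a
term every banged subterm is copyable.

\emph{The term $M^a$ is a member.} Terms under marks are stops, by (D1).
By (D4), the box of a banged abstraction is unmarked and its doors are
banged. Each door is a stop or a smaller banged abstraction, so we
conclude by induction on size.

\emph{Closure under $\beta$.} Contract $R=(\lam x.P)Q$ in a member. Each
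subterm that must be copyable in the reduct descends from a copyable
$U=Z\{\vec N/\vec z\}$. It is $U$, or $U\{Q/x\}$, or $U$ with $R$
contracted.

Under substitution a stop remains a stop, unless it is $x$. In that case
it becomes $Q$, which is banged and hence copyable. So $U\{Q/x\}$ is
copyable.

Suppose that $U$ contains $R$. If $R$ is strictly inside some $N_i$, then
$N_i$ remains a stop. If $R=N_i$, then $P$ is banged, hence copyable, and
we have just seen that $P\{Q/x\}$ is copyable. Otherwise the application
node of $R$ is in $Z$. So is its $\lam$, because an abstraction is not a
stop. The reduct is then an instance of an unmarked reduct of $Z$, with
stops substituted for its free variables. It is therefore copyable.

\emph{Copy steps.} Let $\delta U$ occur in a member, with $U$ an
abstraction. Write $U=Z\{\vec N/\vec z\}$ with stops $N_i$. Then $Z$ is an
abstraction, and we make the corresponding copy step. The terms under the
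new marks are stops, and subterms of the $N_i$ are unchanged. Two kinds of
subterm remain to be checked.

First, a copyable subterm containing $\delta U$ contains it within one of
its stops. That stop remains a stop, or it is $\delta U$ itself and
becomes the copyable term $Z\{\delta\vec N/\vec z\}$.

Second, let $V=Z'\{\vec N'/\vec z'\}$ be a copyable abstraction rooted in
$Z$. A mark inserted on or inside some $N'_j$ leaves it a stop. If a mark
is inserted at a node of $Z'$, we cut $Z'$ there and take $\delta N_i$ as
a new stop. This is legitimate, since the binders of $V$ above $N_i$
belong to $Z$ and capture nothing in $N_i$. So $V$ remains copyable.
\end{proof}

\subsection{Lifted terms}

Actual fans cross one node at a time, and $\beta$-interactions may happen
while a copy is unfinished. To describe this we use \emph{lifted terms}
\[
t::=x\mid\lam x.t\mid tt\mid\push_c t\mid\pop_c t,
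\]
where $c=(a,i)$ consists of a label and a bit. The operators $\push_c$ and
$\pop_c$ are the \emph{lifts}, called push and pop, and $t^*$ is $t$
without its lifts. The rules are
\[
\begin{array}{lrcl}
(\beta)&(\lam x.t)\,u&\to&t\{u/x\}\\
(\lam)&\push_c(\lam x.t)&\to&\lam x.\push_c(t\{\pop_c x/x\})\\
(@)&(\pop_c t)\,u&\to&\pop_c(t\,(\push_c u))\\
(=)&\push_c\pop_c t&\to&t\\
(\ne)&\push_c\pop_d t&\to&\pop_d\push_c t
\quad\text{if $c$ and $d$ have different labels.}
\end{array}
\]
Going down a term, $\push_{(a,i)}$ pushes $i$ on stack $a$, and
$\pop_{(a,i)}$ pops that stack. The term is \emph{valid} in a context if
every $\pop_{(a,i)}$ finds $i$ on top. When no context is mentioned we
mean the empty one. The lifted term $t_M$ is $M$ with each variable
occurrence preceded by the pushes for the fans on its way to the binder or
free port.

The \emph{nodes} of $t$ are those of $t^*$, and parents are taken in
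$t^*$. Let $t$ be valid, fix a label $a$, and let $s(v)$ be the $a$-stack
at the node $v$, written with its top on the right. A \emph{height
function} is a map $h$ from nodes to $\mathbb N$ such that:
\begin{itemize}
\item[(H1)] $h$ does not decrease along branches, and every $a$-stack met
in the subterm rooted at $v$ has length at least $h(v)$;
\item[(H2)] writing $s(v)=b(v)\,r(v)$ with $b(v)$ of length $h(v)$, we have
$r(o)=r(\ell)$ for every occurrence $o$ bound by $\ell$.
\end{itemize}
By (H1), the prefix $b(v)$ is never touched below $v$. The suffix $r(v)$
records copies that are finished in the marked calculus but have yet to
cross $v$ in the graph.

The \emph{shadow} of $h$ is $t^*$ with $h(v)-h(\text{parent of }v)$ marks
on each node $v$. The missing parent of the root has height $0$. Given
safe sets $\mathcal M_a$, we call $t$ \emph{controlled} if it is valid and
has, for each $a$, a height function whose shadow is in $\mathcal M_a$. If
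$M$ is safe, then $t_M$ is controlled: let $h(v)$ be the length of $s(v)$,
so that the shadow is $M^a$.

\begin{lemma}\label{lem:control}
Reducts of controlled terms are controlled. In a controlled term, each
abstraction is valid in the context of each occurrence that it binds.
\end{lemma}
\begin{proof}
For each label, an abstraction $\ell$ reads only $r(\ell)$ from its stack,
and $r(\ell)$ is a suffix of $s(o)$ by (H2). This proves the second claim.
For the first, fix $a$ and $h$.

\emph{Lowering.} Suppose that an abstraction $\ell$ is higher than its
parent. The shadow has a mark directly on $\ell$, so safety gives a copy
step there, through some unmarked $Z$. All nodes of $Z$, other than the
variables $\vec z$, have height $h(\ell)$. Decrease these heights by one.
The shadow makes precisely the copy step, and (H1) is preserved.

An occurrence is in $Z$ if and only if its binder is. In that case both
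suffixes $r$ gain the same first bit, namely the last bit of $b(\ell)$. So
(H2) is preserved too. By repeating this, we may assume that any one
chosen abstraction has the height of its parent.

We now check the rules. Rules $(=)$ and $(\ne)$ create no new $a$-stack on
the edge concerned and change none at a node. Rules $(\lam)$ and $(@)$ for
a label other than $a$ do not affect $a$-stacks. In these cases we keep
$h$.

\emph{Rule $(@)$ with label $a$.} Among the nodes, only the application
$v$ changes its stack. The new stack is the one formerly met just after
the pop, so its length is at least $h(v)$. The new push restores the stack
of the argument. We keep $h$.

\emph{Rule $(\lam)$ with $c=(a,i)$.} Lower the abstraction $\ell$ to the
height of its parent. By (H1), the stack just before the push has length
at least $h(\ell)$. Hence $r(\ell)$ ends in $i$, and by (H2) so does $r(o)$
for each occurrence $o$ bound by $\ell$. The new pops are therefore valid.
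The step removes this last bit from $r(\ell)$ and from each $r(o)$, and it
changes the stack at no other node. Both conditions and the shadow are
preserved.

\emph{Rule $(\beta)$.} Lower the abstraction $\ell$ to the height of the
application. The two nodes have the same stack $b(\ell)r(\ell)$, so the
argument never touches $b(\ell)$. An occurrence $o$ of the variable has
stack $b(o)r(\ell)$. Thus the copy of the argument placed at $o$ is valid,
and its stacks are the old ones with the prefix $b(\ell)$ replaced by
$b(o)$.

Raise the heights in this copy by $h(o)-h(\ell)$. Its heights and stack
lengths are shifted equally, and all of them are now at least $h(o)$. This
gives (H1). No suffix $r$ changes, which gives (H2). The new shadow is the
$\beta$-reduct of the old one, so it belongs to $\mathcal M_a$.
\end{proof}

A lifted term $t$ \emph{covers} a graph $G$ if its subterm occurrences are
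mapped to wires as follows. The whole term goes to the root. A subterm
beginning with an abstraction, an application, $\push_{(a,i)}$ or
$\pop_{(a,i)}$ goes to the wire entering, respectively, the principal port
of a $\lam$, the result port of an application, port $i$ of a fan-in
labelled $a$, or the principal port of a fan-out labelled $a$. Its
immediate subterms go to the corresponding outgoing wires, which for a
fan-out is the wire at port $i$. A variable goes to the wire entering the
variable port of the image of its binder, or entering its free port.

\begin{lemma}[Simulation]\label{lem:sim}
If $M$ is safe, every reduct of $G(M)$ is covered by a controlled reduct
$t$ of $t_M$ and reads back to $t^*$. Moreover, $M$ is oracle-free.
\end{lemma}
\begin{proof}
The term $t_M$ covers $G(M)$. Suppose that a controlled $t$ covers $G$. By
validity, the unfolding of the root follows $t$ exactly. By the second
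claim of Lemma~\ref{lem:control}, the binder of each occurrence in $t$ is
the ancestor selected by the read-back. So $G$ reads back to $t^*$.

Let $G\to G'$. The wire between the interacting nodes goes from an
application or a fan-in to a $\lam$ or a fan-out. Each symbol of $t$ over
one of these nodes is adjacent, over this wire, to a symbol over the
other. These pairs are disjoint, and each is a redex. For two fans with
the same label this uses validity, which forces the two bits to agree.

Contract all these redexes, innermost first. The result $t'$ is controlled
by Lemma~\ref{lem:control}. It covers $G'$, as we check rule by rule.
Rules $(\beta)$ and $(=)$ join edges exactly as the interaction joins
wires. In $(\lam)$ and $(@)$ with bit $i$, the abstraction or application
goes to copy $i$ of its node, and the new lifts go to the two copies of
the fan. In $(\ne)$, each lift goes to the copy of its fan selected by the
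bit of the other lift.

Finally, $t'^*=t^*$ unless the rule is $(\beta)$. In that case $t'^*$ is
the required development of $t^*$.
\end{proof}

\begin{lemma}[Normalization]\label{lem:norm}
If a safe term $M$ has a normal form, then $G(M)$ reduces to a graph that
reads back to it.
\end{lemma}
\begin{proof}
Let $t$ cover the current graph, and take a redex of $t^*$. Consider the
word of lifts between its application and its abstraction. If this word
is not empty, it begins with a pop, or ends with a push, or contains a
push followed by a pop. Each case lies over an interaction, which we
perform.

Either the word gets shorter, or it keeps its length and has fewer pairs
of a push before a pop. Other redexes contracted at the same time add no
lift to it. Indeed, $(\lam)$ and $(@)$ add lifts only on body edges,
argument edges, and edges ending in a variable or an application. After
finitely many steps the word is empty, and a $\beta$-interaction contracts
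the chosen redex.

Always choose the leftmost redex, and begin the corresponding development
with it. A term with a normal form has no reduction with infinitely many
leftmost steps~\cite[Section~13.2]{Bar84}. So the process reaches the
normal form.
\end{proof}

\begin{lemma}[Optimality]\label{lem:opt}
If $M$ is safe, no two $\beta$-interactions in a reduction of $G(M)$
contract redexes of the same L\'evy family.
\end{lemma}
\begin{proof}
A \emph{cut path} leaves a principal port, ends at a principal port, and
crosses each intermediate node between its principal port and an auxiliary
one. It may use wires in either direction.

For a step $G\to G'$ on the wire $e$ between nodes $u$ and $v$, each cut
path of $G'$ has an \emph{ancestor} in $G$. If the nodes vanish, expand
each new wire into the old wires that form it, separated by crossings of
$e$. If they duplicate each other, replace each passage through two new
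nodes by the passage through $u$, $e$, $v$ between the same outer wires.
An end at a copy of $v$ is replaced by the passage through $u$ and $e$ to
$v$, and symmetrically for $u$. Beginnings are treated like ends.

These replacements can be undone, so the ancestor map is injective. Its
image does not contain the path $e$. It follows that the wires of two
different steps of a reduction have different ancestors in $G(M)$.

Cut paths and their ancestors along $\beta$-steps are defined in the same
way for $\lam$-terms, with every occurrence attached to the variable port
of its binder. Redexes of one family have the same L\'evy label, and this
label determines the ancestor in $M$ of the edge of the
redex~\cite{Lev80,AL95}.

A covering sends cut paths of $t^*$ to cut paths of $G$. This map commutes
with taking ancestors, because by the proof of Lemma~\ref{lem:sim} each
rule changes a passage through a redex of $t$ exactly as the interaction
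changes its image. Two interactions contracting redexes of one family
would thus have the same ancestor in $G(M)$, which is impossible.
\end{proof}

\subsection{The main theorem and its range}

\begin{theorem}[Main theorem]\label{th:main}
Let $M$ be any labelled $\lam$-term.
\begin{enumerate}
\item For every regular basis $\Gamma$ and regular type $C$, we have
$\Gamma\vdash M:C$ if and only if $\mathcal S(\Gamma,M,C)$ has a solution.
The term is typeable if and only if $\mathcal S(M)$ has a solution. Both
questions are decided in time $O(n^3)$.
\item If $M$ is typeable, it is oracle-free. The abstract algorithm never
contracts a family twice, and under the leftmost strategy it finds the
normal form of $M$ whenever there is one.
\item With a canonical labelling, every term that has an EAL type is
typeable. The converse fails, even for simply typeable terms.
\end{enumerate}
\end{theorem}
\begin{proof}
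Part~1 is Theorems~\ref{th:compl} and~\ref{th:sound} with
Proposition~\ref{prop:time}. Part~2 is Lemmas~\ref{lem:sr}, \ref{lem:sim},
\ref{lem:norm} and~\ref{lem:opt}. Part~3 follows from
Proposition~\ref{prop:eal} and Remark~\ref{rem:canon}, and from the term
$M_0$ of Remark~\ref{rem:strict} and Section~\ref{sec:ex}.
\end{proof}

To measure how far the system goes beyond EAL, we show that it admits
recursion. For a closed term $F$, put
\[
W=\lam xyy'.\,F\,(x\,y\,x\,x)\,(x\,y'x\,x),\qquad Y_F=W\,W\,W\,W.
\]
Then $Y_F$ reduces to $F\,Y_F\,Y_F$ in three weak head steps. Take two
labels $a,b$ not used in $F$. Label the fans of $x$ with $b$ in the second
copy of $W$, and with $a$ in the other three. Let $A^+$ be the type $A$
with $a$ and $b$ added everywhere.

\begin{lemma}[Recursion]\label{lem:rec}
If $\vdash F:A\lin A\lin A$, then $\vdash Y_F:A^+$.
\end{lemma}
\begin{proof}
Applying $(\cdot)^+$ to a decoration of a term with no fan labelled $a$ or
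$b$ gives a decoration. Do this for $F$, and define
\[
U={!_{\{b\}}}(V\lin U\lin U\lin A^+),\qquad
V={!_{\{a\}}}(U\lin V\lin V\lin A^+).
\]
In a copy of $W$ labelled $a$, take $x:V$ and $y,y':U$. The copy gets type
$U$. In the copy labelled $b$, take $x:U$ and $y,y':V$. It gets type $V$.
So (D1)--(D3) hold, with $T(Y_F)=A^+$.

The abstractions on $y$ and $y'$ have empty tops. The box of $\lam x$ has
the single door $F$, whose top contains $a$ and $b$. The only label on a
variable bound in this box is $a$ when its top is $\{b\}$, and $b$ when
its top is $\{a\}$. This gives (D4).
\end{proof}

\begin{theorem}\label{th:univ}
There is a computable map sending each closed $\lam$-term $M$ to a closed
typeable term $M^\circ$ that uses three labels and has the same B\"ohm
tree as $M$.
\end{theorem}
\begin{proof}
We encode a register machine that can print a B\"ohm tree. Numerals are
$\overline0=\lam zs.z$ and $\overline{j+1}=\lam zs.s\,\overline j$. The
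state $p\in\{1,\dots,m\}$ is $\pi_p=\lam u_1\dots u_m.u_p$. Besides its
registers $\vec n=n_1,\dots,n_k$, the machine holds a list $e$ of
variables, a cursor $f$ in this list, and a term $h$ under construction.
Put
\[
\call_p=r\,\pi_p\,\vec n\,e\,f\,h,\qquad
\call'_p=r'\pi_p\,\vec n\,e\,f\,h,
\]
\[
F=\lam rr'q.\,q\,I_1\cdots I_m\,r\,r',\qquad
I_j=\lam r\,r'\,\vec n\,e\,f\,h.\,J_j.
\]
Each $J_j$ has one of the following forms, where $\vec w$ lists $r$, the
registers other than $n_i$, and $e,f,h$:
\[
\begin{array}{ll}
\text{increment}&\call_p\{\lam zs.s\,n_i\,/\,n_i\}\\
\text{test and decrement}&
 n_i\,(\lam\vec w.\,\call_p\{\overline0/n_i\})\,
 (\lam n_i\vec w.\,\call_{p'})\,\vec w\\
\text{bind}&\lam v.\,\call_p\{\lam g.g\,v\,e\,/\,e\}\\
\text{rewind}&\call_p\{e/f\}\\
\text{next}&f\,(\lam hf.\,\call_p)\\
\text{fork}&\call_p\{h\,\call'_{p'}\,/\,h\}\\
\text{return}&h.
\end{array}
\]

\emph{Typing.} Give all fans of $F$ a third label $c$. Write
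$B^{(j)}\lin C$ for $B\lin\dots\lin B\lin C$ with $j$ copies of $B$, and
define
\[
\begin{array}{ll}
\Env={!_{\{c\}}}((\bot\lin\Env\lin\top)\lin\top),&
D=\Env\lin\Env\lin\bot\lin\top,\\[2pt]
\Nat={!_{\{c\}}}(K\lin{!_{\{c\}}}((\Nat\lin K)\lin K)),&
K=A\lin\Nat^{(k-1)}\lin D,\\[2pt]
\Ins=A\lin A\lin\Nat^{(k)}\lin D,&
\St=\Ins^{(m)}\lin\Ins,\\[2pt]
A=\St\lin\Nat^{(k)}\lin D.
\end{array}
\]
Take $r,r':A$, $q:\St$, $n_i:\Nat$, $e,f:\Env$ and $h,v:\bot$. Numerals
and successors get types below $\Nat$, and the cells $\lam g.g\,v\,e$ get
type $\Env$. Since $\bot\le\top\lin\bot$, the term $h\,\call'_{p'}$ gets
type $\bot$. Each call has type $\top$, each $I_j$ has a type below
$\Ins$, and $F$ has a type below $A\lin A\lin A$.

Only $n_i,e,f,h$ can occur twice, and their types have $c$ at the top.
This gives (D1). The only abstractions with nonempty tops are those of
numerals, successors and cells. Their boxes bind no repeated variable.
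Their doors are the inner abstraction of a successor, or have type below
$\Nat$ or $\Env$, so they have $c$ at the top. This gives (D4).

By Lemma~\ref{lem:rec}, $Y_F$ has type $A^+$, and the dummy term
$O=Y_{\lam rr'.r}$ has type $\bot^+$. States and numerals have no fans, so
they also have types $\St^+$ and $\Nat^+$. Hence, for every $j$, the term
\[
H_j=Y_F\,\pi_1\,\overline j\,\overline0\cdots\overline0\,O\,O\,O
\]
is typeable.

\emph{The program.} Head reduction of a configuration
$Y_F\,\pi_p\,\vec n\,e\,f\,h$ executes instruction $p$. The first two
kinds of instruction suffice for any partial recursive computation on the
registers. So we may choose the following program.

It starts with the de Bruijn code of a term $N$ in $n_1$, and with the
variables in scope listed in $e$. By head reduction on codes it computes
the head normal form $\lam v_1\dots v_s.\,y\,N_1\cdots N_l$ of $N$. If
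there is none, it runs forever. It then executes \emph{bind} $s$ times,
\emph{rewind} once, and \emph{next} as often as the index of $y$ requires,
so that $h=y$. It executes \emph{fork} $l$ times, where the $i$-th child
$\call'_{p'}$ loads the code of $N_i$ and restarts. Finally it executes
\emph{return}.

If $N$ has no head normal form, the configuration has an infinite head
reduction. Otherwise it head reduces to
$\lam v_1\dots v_s.\,y\,Q_1\cdots Q_l$, where $Q_i$ head reduces to a
starting configuration for $N_i$. By induction on depth, the two B\"ohm
trees agree. Take $M^\circ=H_j$, where $j$ is the code of $M$.
\end{proof}

With only the first two kinds of instruction, and a final instruction with
body $n_1$, the term $F$ has no fans. Two labels therefore suffice to
compute every partial recursive function on numerals.

\begin{theorem}\label{th:undec}
It is undecidable whether a closed, canonically labelled term is
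oracle-free.
\end{theorem}
\begin{proof}
Take a register machine with an undecidable halting problem. Encode it as
above, giving the halting instruction the body $\lam u.u$. The terms $H_j$
are still typeable, and remain so with a canonical labelling. Let
$\Delta=\lam x.xx$. We show that $H_j\Delta\Delta$ is oracle-free if and
only if the machine diverges on $j$.

Suppose that it diverges. Then $H_j$ has an infinite weak head reduction,
so by standardization none of its reducts is an abstraction. Fix a label
$a$, and let $\Delta_1^a,\Delta_2^a$ be the marked versions of the two
copies of $\Delta$. Consider the terms $H'\Delta_1^a\Delta_2^a$, where $H'$
belongs to a safe set containing $H_j^a$ and is a reduct of $H_j$ once its
marks are erased. All their redexes and marked abstractions lie in $H'$,
so they form a safe set. Lemma~\ref{lem:sim} applies.

Suppose that it halts. By Lemma~\ref{lem:norm}, $G(H_j)$ reduces to a
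graph covered by a controlled $t$ with $t^*=\lam u.u$. This abstraction is
a copy of the halting one, as one sees by tagging the latter and using
confluence. The rules add and remove lifts between $\lam u$ and $u$ only
in pairs, so this edge carries as many pushes as pops.

Clear the lifts above $\lam u$ as in Lemma~\ref{lem:norm}; by validity
that word never begins with a pop. Then apply $(=)$ and $(\ne)$ below
$\lam u$ until no push precedes a pop. The stacks at $\lam u$ are empty,
so no pop remains, and hence no push. The component of the root is now
$G(\lam u.u)$.

The same steps, followed by one $\beta$-interaction, take
$G(H_j\Delta\Delta)$ to a graph whose root component is $G(\Delta\Delta)$.
By the Appendix, this graph has a reduct with no read-back.
\end{proof}

\section{Conclusions}

The levels of EAL serve two purposes: they bound the cost of reduction,
and they allow fans to be matched by their labels. For the second purpose
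the weaker condition (D4) is enough. It can be inferred in cubic time from
the type-free term, and the terms satisfying it represent the B\"ohm trees
of all closed terms.

Typeability is a sufficient condition only, as any decidable sound
criterion must be by Theorem~\ref{th:undec}. It gives no bound on the
length of reductions, so EAL inference remains the appropriate tool when
such a bound is wanted. Our types have no quantifiers, and we do not claim
that they cover second-order EAL.

\appendix
\section{Appendix}

We check that $\Delta\Delta$ is not oracle-free. Let $p\ne q$ be the labels
of its first and second fan, and perform the following interactions.
\begin{enumerate}
\item Fire the $\beta$-interaction. The $p$-fan now faces the remaining
$\lam$.
\item The $p$-fan duplicates it into $\lam_0$, in function position, and
$\lam_1$. This leaves a $p$ fan-in above the shared application $xx$, and
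a $p$ fan-out facing the $q$-fan.
\item These last two fans duplicate each other. We obtain $q$-fans $F_0$
and $F_1$ on the variable ports of $\lam_0$ and $\lam_1$.
\item Fire the $\beta$-interaction at $\lam_0$. Now $F_0$ faces $\lam_1$.
\item The fan $F_0$ duplicates $\lam_1$ into $\ell_0$ and $\ell_1$, leaving
a $q$ fan-out facing $F_1$.
\end{enumerate}
Unfold the root. We push $(p,0)$ and reach the shared application. Along
its function wire we pop $(p,0)$ and reach $\ell_0$. In the body of
$\ell_0$ we push $(q,0)$ and $(p,1)$, and meet the same application again.
Along its argument wire we pop $(p,1)$ and cross $F_1$, which pushes
$(q,1)$. The $q$ fan-out pops this bit and leads to the variable port of
$\ell_1$. This node does not occur on the branch, so the read-back is
undefined.

The algorithm rejects $\Delta\Delta$, because the second $\Delta$ flows to
its own variable and so receives $q$, against (C4). It also rejects the
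simply typeable counterexample of~\cite{CM},
\[
(\lam n.\,n\,(\lam y.\,n\,(\lam z.y)))\ (\lam x.\,x\,(x\,w)).
\]
Here $\lam x$ flows to $n$, and $\lam y$ flows to $x$. The label of $x$
passes to $\lam y$, then to its door $n$, and then to $\lam x$, again
against (C4).

\end{document}
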